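\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the existence of some ARCH($\infty$) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Douc, Roueff and Soulier gave a fractional moment condition under
  which an ARCH($\infty$) equation has exactly one causal stationary
  solution with the corresponding moment. We derive their theorem, in
  full, from a one-step inequality for a positive linear operator. The
  same argument gives uniqueness without stationarity. We also shorten
  the applications to integrated ARCH and FIGARCH processes.
\end{abstract}

\section{Introduction}

Models of persistent volatility let the conditional variance depend on
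the whole past, with slowly decaying weights. The basic one is the
ARCH($\infty$) equation
\begin{equation}\label{eq:arch}
  X_n=\sigma_n z_n\;,\qquad
  \sigma_n^2=a_0+\sum_{j=1}^\infty a_jX_{n-j}^2\;,\qquad n\in\Z\;,
\end{equation}
where the $z_n$ are i.i.d., the $a_j$ are nonnegative and
$0\le\sigma_n<\infty$. The equation is called integrated, or
IARCH($\infty$), when $a_0>0$ and $\E[z_0^2]=\sum_{j\ge1}a_j=1$. The
FIGARCH model of \citet{bbm} is of this type, with weights of order
$j^{-1-d}$ for some $d\in(0,1)$.

Call a process $\{U_n\}$ \emph{predictable} if each $U_n$ is measurable
with respect to the sigma-field generated by $\{z_k,\,k<n\}$. A solution
of~(\ref{eq:arch}) is \emph{causal} if $\{\sigma_n\}$ is predictable.
Relations between random variables are meant almost surely.

Under the condition $\E[z_0^2]\sum_{j\ge1}a_j<1$, \citet{gkl} and
\citet{kl00} constructed a causal stationary solution as a Volterra
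series. \citet{kl03} treated the integrated case with exponentially
decaying weights. Power-law weights were reached by \citet{drs}, who
estimated a moment of order $p\le1$ of the series using the
subadditivity of $x\mapsto x^p$; see also \citet{rz} for fractional
moment conditions in this model. The proof of \citet{drs}, which is
also the one in \citet[Chapter~2]{fz}, works throughout with multiple
sums. \citet[Section~1]{mw} bound the same kind of expansion for more
general random coefficients, and leave uniqueness aside.

A second route is the contraction theorem of \citet{dw} for chains with
infinite memory, which can be applied to the recursion satisfied by
$|X_n|^{2p}$. Its proof goes through Markov approximations of finite
order and two successive Cauchy limits, and it does not give the series.

The aim of this note is to prove the theorem of \citet{drs} without
estimating multiple sums and without approximating the equation. The
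ingredients are not new: the use of $x^p$ is taken from \citet{drs}, and
Neumann series and uniqueness by contraction are classical. The point is
that, combined with positivity, they reduce the whole theorem to the
single inequality~(\ref{eq:key}) below. The proof is in
Section~\ref{sec:main}. Section~\ref{sec:iarch} recovers the results of
\citet{drs} on IARCH($\infty$) and FIGARCH equations, and
Section~\ref{sec:open} lists what the method leaves aside. No result
from the papers cited is used in the proofs.

\section{Existence and uniqueness of ARCH($\infty$) processes}
\label{sec:main}

For $p>0$, put $A_p=\sum_{j\ge1}a_j^p$ and $\mu_p=\E[|z_0|^{2p}]$. In
condition~(\ref{eq:cs}), both factors are understood to be finite.

\begin{thm}[Douc, Roueff and Soulier]\label{thm:main}
  Suppose that, for some $p\in(0,1]$,
  \begin{equation}\label{eq:cs}
    \rho:=A_p\mu_p<1\;.
  \end{equation}
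  Then $X_n=\sigma_nz_n$, with
  \begin{equation}\label{eq:series}
    \sigma_n^2=a_0+a_0\sum_{k=1}^\infty\ \sum_{j_1,\dots,j_k\ge1}
    a_{j_1}\cdots a_{j_k}\,z_{n-j_1}^2\cdots z_{n-j_1-\dots-j_k}^2\;,
  \end{equation}
  is a strictly stationary causal solution of~(\ref{eq:arch}), and
  $\E[|X_n|^{2p}]\le\mu_pa_0^p/(1-\rho)$. It is the only causal solution
  with $\sup_n\E[|X_n|^{2p}]<\infty$, and hence the only stationary
  causal solution with $\E[|X_0|^{2p}]<\infty$.
\end{thm}

\begin{proof}
  For a process $U$ with values in $[0,\infty]$, set (with
  $0\cdot\infty=0$)
  \[
    (TU)_n=\sum_{j=1}^\infty a_jz_{n-j}^2U_{n-j}\;,\qquad
    \|U\|=\sup_{n\in\Z}\E[U_n^p]\;.
  \]
  Equation~(\ref{eq:arch}) reads $\sigma^2=a_0+T\sigma^2$. Since
  $(\sum x_i)^p\le\sum x_i^p$ for $x_i\ge0$, the functional $\|\cdot\|$
  is countably subadditive. If $U$ is predictable, then so is $TU$, and
  $U_m$ is independent of $z_m$ for each $m$. Therefore
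  \begin{equation}\label{eq:key}
    \|TU\|\le\sum_{j=1}^\infty a_j^p\mu_p\|U\|=\rho\,\|U\|\;.
  \end{equation}

  \emph{Existence.} By the definition of $T$, the right-hand side
  of~(\ref{eq:series}) is the predictable process $S=\sum_{k\ge0}T^ka_0$,
  where $a_0$ is viewed as a constant process. All terms are
  nonnegative, so $S=a_0+TS$. By~(\ref{eq:key}),
  $\|S\|\le\sum_{k\ge0}\rho^ka_0^p=a_0^p/(1-\rho)$. Thus $S$ is finite,
  and $X_n=S_n^{1/2}z_n$ is a causal solution with
  $\E[|X_n|^{2p}]\le\mu_p\|S\|$. It is strictly stationary, being a
  fixed function of $(z_n,z_{n-1},\dots)$.

  \emph{Uniqueness.} Let $Y_n=V_n^{1/2}z_n$ be a causal solution with
  $M=\sup_n\E[|Y_n|^{2p}]<\infty$. By~(\ref{eq:arch}),
  $\|V\|\le a_0^p+A_pM$, so the predictable process $D=|V-S|$ has
  $\|D\|<\infty$. Subtracting $S=a_0+TS$ from $V=a_0+TV$ gives
  $D\le TD$. By~(\ref{eq:key}), $\|D\|\le\rho\|D\|$, so $D=0$.
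\end{proof}

\noindent\emph{Comments on the proof.}
\begin{enumerate}[(i)]
\item In \citet{drs}, existence and uniqueness each need their own
  estimate of a multiple sum, each with its own independence argument
  for a product of many factors. Both estimates are replaced here
  by~(\ref{eq:key}), which involves one index and one pair of
  independent variables. The resulting bound on $S$ is the same as
  theirs.
\item Most of the saving is in the uniqueness part. The earlier proof
  expands an arbitrary solution to order $q$, identifies the limit of
  the main term, bounds a remainder with $q+1$ indices, and sums these
  bounds over $q$ to get almost sure convergence. Subtracting the two
  equations makes all four steps unnecessary.
\item Unlike a proof by the Banach fixed point theorem, this one needs
  no complete space of processes, no Cauchy sequence, and no
  identification of a limit with~(\ref{eq:series}). By positivity, $S$
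  is defined and satisfies the recursion before anything is estimated.
\end{enumerate}

\section{IARCH($\infty$) and FIGARCH processes}
\label{sec:iarch}

In the integrated case, (\ref{eq:cs}) fails at $p=1$. The next
criterion, due to \citet{drs}, decides whether it holds at some smaller
$p$. One application of monotone convergence gives both the equivalence
and the range of finite moments. We set $0\log0=0$.

\begin{cor}\label{cor:iarch}
  Let $a_0>0$ and $A_1=\mu_1=1$. Condition~(\ref{eq:cs}) is satisfied by
  some $p\in(0,1]$ exactly when $A_r<\infty$ for some $r\in(0,1)$ and
  \begin{equation}\label{eq:entropy}
    h:=\sum_{j=1}^\infty a_j\log a_j+\E[z_0^2\log z_0^2]\in(0,\infty]\;.
  \end{equation}
  In that case, the solution given by~(\ref{eq:series}) has
  $\E[|X_n|^q]<\infty$ for $0\le q<2$, while $\E[X_n^2]=\infty$.
\end{cor}

\begin{proof}
  If~(\ref{eq:cs}) holds, then $p<1$ and $A_p<\infty$, and we take
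  $r=p$. So in both directions we are given $r\in(0,1)$ with
  $A_r<\infty$. Then $\sum_ja_j|\log a_j|<\infty$, and $h$ is well
  defined in $(-\infty,\infty]$. With $W_j=a_jz_0^2$ and $s\in[r,1)$,
  \[
    g(s):=\frac{1-A_s\mu_s}{1-s}
    =\sum_{j=1}^\infty\E\left[\frac{W_j-W_j^s}{1-s}\right],
  \]
  the sum and expectation converging absolutely. For $w\ge0$, the
  function $s\mapsto w^s$ is convex, so the slope $(w-w^s)/(1-s)$ is
  nondecreasing in $s$ and tends to $w\log w$ as $s\uparrow1$. By
  monotone convergence, $g(s)\uparrow\sum_j\E[W_j\log W_j]=h$.

  Hence $h>0$ if and only if $A_s\mu_s<1$ for some $s\in[r,1)$, and this
  inequality then persists for all larger $s<1$. Theorem~\ref{thm:main},
  applied with these exponents, gives the moments of order $q<2$.
  Finally, taking expectations in~(\ref{eq:arch}) gives
  $\E[X_0^2]=a_0+\E[X_0^2]$, which forces $\E[X_0^2]=\infty$.
\end{proof}

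The FIGARCH($0,d,0$) equation, for $d\in(0,1)$, is~(\ref{eq:arch}) with
$a_0>0$ and $\sum_{j\ge1}a_jx^j=1-(1-x)^d$. Thus $A_1=1$ and
\[
  a_1=d\;,\qquad a_{j+1}=\frac{j-d}{j+1}\,a_j\quad(j\ge1)\;.
\]
\citet{drs} proved the following result by studying the limit of
$\sum_j a_j\log a_j$ as $d\to1$. It is quicker to check~(\ref{eq:cs}) at
one fixed exponent, and doing so makes the threshold explicit.

\begin{cor}\label{cor:figarch}
  Suppose that $\E[z_0^2]=1$ and $\mathbb{P}(|z_0|=1)<1$. Then
  \[
    d^*:=1-\left(\frac{1-\mu_{3/4}}{11}\right)^{4/3}<1\;,
  \]
  and for $d^*<d<1$ the FIGARCH($0,d,0$) equation has exactly one causal
  stationary solution with $\E[|X_n|^{2p}]<\infty$ for every
  $p\in(0,1)$.
\end{cor}

\begin{proof}
  As $z_0^2$ is not constant, Jensen's inequality is strict and
  $\mu_{3/4}<1$. So $1/2<d^*<1$. Let $d\in(d^*,1)$. By Bernoulli's
  inequality,
  \[
    \frac{a_{j+1}}{a_j}\le1-\frac{3/2}{j+1}
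    \le\left(\frac{j}{j+1}\right)^{3/2}.
  \]
  Since $a_2\le(1-d)/2$, it follows that
  $a_j\le\sqrt2\,(1-d)\,j^{-3/2}$ for $j\ge2$. Using $a_1\le1$,
  $\sum_{j\ge2}j^{-9/8}\le8$ and $8\cdot2^{3/8}<11$, we get
  \[
    A_{3/4}\,\mu_{3/4}\le\mu_{3/4}+11\,(1-d)^{3/4}<1\;.
  \]
  Theorem~\ref{thm:main} gives existence and uniqueness, and
  Corollary~\ref{cor:iarch} gives the moments.
\end{proof}

\noindent\emph{Remark.} The exponent $3/4$ and the constant $11$ were
chosen for convenience. The exact range of $d$ covered by
Theorem~\ref{thm:main} is the one given by~(\ref{eq:entropy}).

\section{Open problems}
\label{sec:open}

Two of the questions raised by \citet{drs} mark the limits of the
argument given here.
\begin{enumerate}[(i)]
\item The inequality $\|D\|\le\rho\|D\|$ says nothing when
  $\|D\|=\infty$. Does~(\ref{eq:cs}) alone imply uniqueness among all
  stationary causal solutions? For uniqueness under other assumptions,
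  see \citet{kl02,kl07}.
\item The FIGARCH($0,d,0$) weights satisfy $a_j\le d$ for $j\ge1$, so
  that $h\le\log d+\E[z_0^2\log z_0^2]$. As \citet{drs} observed,
  (\ref{eq:entropy}) therefore fails for small $d$ whenever this
  expectation is finite. Deciding existence in that range requires more
  than~(\ref{eq:key}).
\end{enumerate}

\end{document}
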